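\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Pk{P_k^{\leqslant}}

\title{Tiling edge-ordered graphs with monotone paths: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo, Piga, Treglown and Xiang showed that minimum degree $(1/2+o(1))n$ forces an $n$-vertex edge-ordered graph to have a perfect tiling by monotone paths of fixed length $k$, provided $k+1$ divides $n$. Their proof combines the absorbing method with Koml\'os's tiling theorem, and so depends on the regularity lemma. We give a short self-contained proof that uses only the pigeonhole principle, double counting and one exchange argument. Together with a known result on unordered graphs, our lemmas also sharpen the threshold to $n/2+O(1)$. Finally, we give a short proof of the same authors' characterization of tileable edge-ordered graphs.
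\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect tilings with monotone paths}
A graph is \emph{edge-ordered} if its edges are linearly ordered. A path in such a graph is \emph{monotone} if its edges increase from one end to the other, and $\Pk$ denotes the monotone path with $k$ edges. For edge-ordered graphs $F$ and $G$, a \emph{copy} of $F$ in $G$ is a subgraph isomorphic to $F$ by a map that respects the order of the edges. A \emph{perfect $F$-tiling} in $G$ is a family of copies of $F$ whose vertex sets partition $V(G)$.

Chv\'atal and Koml\'os~\cite{CK} asked how long a monotone path every edge-ordering of $K_n$ must contain. Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner~\cite{BKPSTW} showed that the answer is $n^{1-o(1)}$. For paths of fixed length, R\"odl~\cite{Rodl} proved that average degree $k(k+1)$ forces a copy of $\Pk$. The corresponding tiling problem was introduced, and solved asymptotically, by Araujo, Piga, Treglown and Xiang.

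\begin{theorem}[{\cite[Theorem 1.1]{APTX}}]\label{thm:main}
For all $k\in\mathbb N$ and $\eta>0$ there is an $n_0$ such that every edge-ordered graph $G$ on $n\geq n_0$ vertices with $(k+1)\mid n$ and
\[
\delta(G)\geq (1/2+\eta)n
\]
has a perfect $\Pk$-tiling. Moreover, whenever $(k+1)\mid n$, some $n$-vertex edge-ordered graph of minimum degree at least $\lfloor n/2\rfloor-2$ has no perfect $\Pk$-tiling.
\end{theorem}

The proof in~\cite{APTX} establishes a supersaturated form of R\"odl's theorem and uses it to count local absorbers. These are turned into an absorbing set by a probabilistic lemma of Lo and Markstr\"om~\cite{LM}. Most of the remaining vertices are then covered using Koml\'os's tiling theorem~\cite{Komlos}, whose proof rests on the regularity lemma.

Our main purpose is to prove Theorem~\ref{thm:main} with none of these ingredients, and without quoting any other result. We work with complete bipartite graphs in which all vertices of a side rank the other side in the same way. An exchange argument shows that a largest family of such `blocks' misses only a bounded number of vertices. Each missed vertex then replaces a vertex of some block, and the displaced vertex completes a piece cut from another block. Nothing has to be set aside in advance.

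The same lemmas show that every edge-ordering of a suitable $K_{N,N}$ has a perfect $\Pk$-tiling. If one is willing to quote a theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, this reduces the error term to a constant. In~\cite[Proposition 3.1]{APTX} the error term is $o(n)$ already for $k=3$.

\begin{theorem}\label{thm:constant}
For every $k\in\mathbb N$ there is a constant $c_k$ such that, for all large $n$ divisible by $k+1$, every $n$-vertex edge-ordered graph $G$ with $\delta(G)\geq n/2+c_k$ has a perfect $\Pk$-tiling.
\end{theorem}

Several of our ingredients have precedents. The blocks are the monotone arrays of Fishburn and Graham~\cite{FG} (see also~\cite{BST}), a weaker form of the canonical bipartite orderings of Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer~\cite{GMNPTV}. We find them by the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Covering a graph by complete multipartite graphs in order to avoid the regularity lemma is an established technique; see Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS}, Lang~\cite{Lang}, and Lang and Sanhueza-Matamala~\cite{LS}. In unordered graphs, tilings that miss a bounded number of vertices were obtained, using regularity, by Shokoufandeh and Zhao~\cite{SZ}. The idea of attaching leftover vertices to homogeneous pieces appears in work of Caro~\cite{Caro} and is applied to complete host graphs in~\cite{APTX}. Lastly, the two cases in Lemma~\ref{lem:socket} and the use of an intermediate vertex have counterparts in the local absorbers of~\cite{APTX}.

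\subsection{Tileable edge-ordered graphs}
Following~\cite{APTX}, call an edge-ordered graph $F$ \emph{tileable} if there is an $n\in\mathbb N$ for which every edge-ordering of $K_n$ has a perfect $F$-tiling. The other principal result of~\cite{APTX} says that this property can be tested on twenty explicit orderings of $K_{|F|}$; see Theorem~\ref{thm:character}. We give a short proof of this as well. It keeps the reduction used in~\cite{APTX}, but a different application of Ramsey's theorem replaces the six cases and the iterative construction there by three brief cases.

\smallskip
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:constant} is deduced in Section~\ref{sec:constant}. Section~\ref{sec:character}, which is independent of both, treats the characterization, and Section~\ref{sec:conc} records two questions.

\subsection*{Notation}
We write $|G|$ for the number of vertices of $G$, $d(v)$ for the degree of a vertex $v$, and $d(v,X)$ for its number of neighbors in a set $X$. The order on the edges is denoted by $<$, and $[n]:=\{1,\dots,n\}$. In Sections~\ref{sec:main} and~\ref{sec:constant} we fix $k\in\mathbb N$ and put $r:=k+1$.

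\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We introduce blocks in the first subsection, show how to add a vertex to them in the second, and cover almost all vertices by blocks in the third. The last subsection puts these steps together.

\subsection{Sorted pairs}

\begin{definition}[Sorted pairs and blocks]
Let $A$ and $B$ be disjoint sets of vertices in an edge-ordered graph, with all edges between them present. The pair $(A,B)$ is \emph{sorted} if each of its two \emph{sides} $A$ and $B$ carries a linear order such that
\[
uv<wv \quad\text{whenever $u$ precedes $w$ in one side and $v$ lies in the other side.}
\]
A \emph{$t$-block} is a sorted pair with $|A|=|B|=t$.
\end{definition}

A sorted pair stays sorted if we swap its sides or delete vertices. Suppose $(A,B)$ is sorted and $|A|-|B|\in\{0,1\}$, and list the sides in order as $a_1,a_2,\dots$ and $b_1,b_2,\dots$. By definition, the \emph{zigzag} $a_1b_1a_2b_2\cdots$ is an increasing path through all of $A\cup B$. Cutting it into paths on $r$ vertices gives the following.

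\begin{fact}\label{fact:zigzag}
If the sides of a sorted pair differ in size by at most one and $r$ divides their total size, then the pair has a perfect $\Pk$-tiling. \qed
\end{fact}

Two applications of the pigeonhole principle suffice to find a block.

\begin{lemma}\label{lem:find}
For all $t\in\mathbb N$ and $0<\eps\leq 1$ there are positive integers $s\leq m$ with the following property. Let $X$ and $Y$ be disjoint sets of vertices in an edge-ordered graph, where $|X|=s$, $|Y|\geq m$, and $d(x,Y)\geq\eps|Y|$ for all $x\in X$. Then there is a $t$-block $(A,B)$ with $A\subseteq X$ and $B\subseteq Y$.
\end{lemma}

\begin{proof}
Put $p:=t\cdot t!$, $s:=\lceil 2p/\eps\rceil$ and $m:=\lceil 2ts^p/\eps\rceil$. Let $Y':=\{y\in Y: d(y,X)\geq p\}$. Counting the edges between $X$ and $Y$ gives $\eps s|Y|\leq s|Y'|+p|Y|$, so $|Y'|\geq \eps|Y|/2\geq ts^p$.

Assign to each $y\in Y'$ a sequence $(x_1,\dots,x_p)$ of its neighbors in $X$ with $x_1y<\dots<x_py$. There are at most $s^p$ sequences, so some set $B$ of $t$ vertices receives the same one. Each $x_i$ in this sequence orders $B$ according to the edges $x_ib$, $b\in B$. As $p=t\cdot t!$, some set $A$ of $t$ of the $x_i$ gives the same order. Then $(A,B)$ is a $t$-block.
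\end{proof}

\subsection{Sockets}

\begin{definition}[Sockets]
A \emph{socket} is a sorted pair $(A,B)$ with $|A|-|B|\in\{0,1\}$ and $|A|+|B|\equiv-1\pmod r$. An \emph{inner vertex} of a sorted pair $(A,B)$ is a vertex of $A$ that is neither among the first $k$ nor among the last $k$ vertices of $A$.
\end{definition}

A single edge is enough to attach a new vertex to a socket, wherever that edge lies in the order.

\begin{lemma}\label{lem:socket}
Let $(A,B)$ be a socket in an edge-ordered graph $G$, and let $x\notin A\cup B$ be adjacent to one of its inner vertices. Then $G[A\cup B\cup\{x\}]$ has a perfect $\Pk$-tiling.
\end{lemma}

\begin{proof}
Let $v_1v_2\cdots$ be the zigzag of $(A,B)$ and let $v_i$ be an inner vertex adjacent to $x$. If $xv_i<v_iv_{i+1}$, then $xv_i\cdots v_{i+k-1}$ is a copy of $\Pk$. Otherwise $xv_i>v_iv_{i+1}>v_{i-1}v_i$, and $v_{i-k+1}\cdots v_ix$ is a copy of $\Pk$. In both cases the copy uses $\lceil k/2\rceil$ vertices of $A$ and $\lfloor k/2\rfloor$ vertices of $B$, so Fact~\ref{fact:zigzag} applies to the sorted pair that remains.
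\end{proof}

\begin{fact}\label{fact:cut}
If $r\mid t$ and $t\geq 2r^2$, then every $t$-block can be partitioned into $r$ sockets, each of which has an inner vertex.
\end{fact}

\begin{proof}
Cut the zigzag into $r$ subpaths, the first $r-1$ of which have $4r-1$ vertices each. The last has $2t-(r-1)(4r-1)\geq 4r-1$ vertices, and this number is also $-1$ modulo $r$. Each subpath spans a socket whose first side is the one containing its initial vertex. That side has at least $2r>2k$ vertices.
\end{proof}

\subsection{Almost perfect tilings}

The next lemma takes the place of Koml\'os's theorem. The idea is that more than half of all vertices have many uncovered neighbors, whereas only half of the vertices of a new block need to be of this kind.

\begin{lemma}[Block Tiling Lemma]\label{lem:almost}
For all $t\in\mathbb N$ and $0<\eta<1/2$ there is a constant $C$ such that every $n$-vertex edge-ordered graph $G$ with $\delta(G)\geq(1/2+\eta)n$ has a family of disjoint $t$-blocks covering all but at most $C$ vertices.
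\end{lemma}

\begin{proof}
Take $s$ and $m$ from Lemma~\ref{lem:find} with $\eps:=\eta/4$, and put $C:=m+4s(t+1)/\eta$. Let $\mathcal B$ be a largest family of disjoint $t$-blocks and let $U$ be the set of uncovered vertices. Suppose that $|U|>C$. Call a vertex $v\in V(G)$ \emph{heavy} if $d(v,U)\geq\eta|U|/2$, and let $h$ be the number of heavy vertices. Since
\[
(1/2+\eta)n|U|\leq\sum_{u\in U}d(u)=\sum_{v\in V(G)}d(v,U)\leq h|U|+\eta n|U|/2,
\]
we have $h\geq n/2+\eta n/2$. We also have the following.
\begin{itemize}
\item[$(*)$] For any set $X$ of $s$ heavy vertices and any set $Z$ of at most $st$ vertices, there is a $t$-block $(A,B)$ with $A\subseteq X$ and $B\subseteq U\setminus Z$.
\end{itemize}
Indeed, $Y:=U\setminus(X\cup Z)$ omits at most $s(t+1)\leq\eta|U|/4$ vertices of $U$. So $|Y|\geq m$ and $d(x,Y)\geq\eta|U|/4\geq\eps|Y|$ for all $x\in X$, and Lemma~\ref{lem:find} applies.

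By $(*)$ and the maximality of $\mathcal B$, fewer than $s$ heavy vertices lie in $U$. Next, suppose that some $s$ blocks of $\mathcal B$ each contain more than $t$ heavy vertices. Let $H$ be the set of heavy vertices in these blocks, so that $|H|\geq st+s$. Use $(*)$ repeatedly to choose disjoint $t$-blocks with one side in $H$ and the other in $U$. As long as at most $s$ have been chosen, at least $s$ vertices of $H$ are unused and at most $st$ vertices of $U$ are used, so we can continue. Thus we can exchange $s$ blocks of $\mathcal B$ for $s+1$ new ones, which is impossible.

Hence, with fewer than $s$ exceptions, at most half of the $2t$ vertices in each block of $\mathcal B$ are heavy. It follows that $h\leq n/2+st+s\leq n/2+\eta n/4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For the second assertion, choose $q\in\{\lfloor n/2\rfloor-1,\lfloor n/2\rfloor\}$ not divisible by $r$. The disjoint union of $K_q$ and $K_{n-q}$ has minimum degree $q-1\geq\lfloor n/2\rfloor-2$, and none of its edge-orderings has a perfect $\Pk$-tiling.

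For the first assertion we may assume that $\eta<1/2$. Fix a multiple $t$ of $r$ with $t\geq2r^2/\eta$, take $C$ from Lemma~\ref{lem:almost}, and let $n>10Ct/\eta$. The lemma gives disjoint $t$-blocks covering all vertices of $G$ except $x_1,\dots,x_\ell$, where $\ell\leq C$. As $r$ divides both $n$ and $t$, it divides $\ell$. By Fact~\ref{fact:cut} we can cut $\ell/r$ of the blocks into sockets $S_1,\dots,S_\ell$ and pick an inner vertex $u_i$ of each $S_i$. Declare these blocks \emph{used}.

For $i=1,\dots,\ell$ in turn, we claim that there is an unused block whose sides can be named $A_i$ and $B_i$ so that
\begin{equation}\label{eq:link}
\text{$x_i$ is adjacent to an inner vertex of $(A_i,B_i)$, and $u_i$ has a neighbor $y_i\in B_i$.}
\end{equation}
This block is then declared used too. Suppose there is no such block. Then for every unused block, and for both ways of naming its sides $A$ and $B$, we have $d(x_i,A)\leq2k$ or $d(u_i,B)=0$. In either case $d(x_i,A)+d(u_i,B)\leq t+2k$. So each unused block contributes at most $2t+4k$ to $d(x_i)+d(u_i)$. At most $2C$ blocks are used, so at most $C+4Ct\leq5Ct$ vertices lie outside the unused blocks. Therefore
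\[
d(x_i)+d(u_i)\leq\frac{n}{2t}(2t+4k)+10Ct\leq(1+\eta)n+10Ct<(1+2\eta)n.
\]
This contradicts the minimum degree condition and proves the claim.

Each $(A_i,B_i\setminus\{y_i\})$ is a socket with the same inner vertices as $(A_i,B_i)$. By~\eqref{eq:link} and Lemma~\ref{lem:socket}, this socket together with $x_i$ has a perfect $\Pk$-tiling, and so does $S_i$ together with $y_i$. Every unused block has a perfect $\Pk$-tiling by Fact~\ref{fact:zigzag}. These pieces partition $V(G)$, which completes the proof. \qed

\section{Proof of Theorem~\ref{thm:constant}}\label{sec:constant}

\begin{proposition}\label{prop:bip}
There is a positive multiple $N$ of $r$ such that every edge-ordering of $K_{N,N}$ has a perfect $\Pk$-tiling.
\end{proposition}

\begin{proof}
Take $m$ from Lemma~\ref{lem:find} with $t:=2r^2$ and $\eps:=1$, and put $N:=3tm$. By that lemma we can remove disjoint $t$-blocks until $\ell<m$ vertices remain in each vertex class. Then $r\mid\ell$, and we have at least $2m$ blocks. Cut $\ell/r$ of them as in the proof of Fact~\ref{fact:cut} with zigzags starting in the first class, and another $\ell/r$ with zigzags starting in the second class. By symmetry, each class contains the first sides of exactly $\ell$ of the $2\ell$ resulting sockets. So we can match the $2\ell$ uncovered vertices with these sockets in such a way that each vertex is adjacent to the whole first side of its socket. Now apply Lemma~\ref{lem:socket} to the sockets and Fact~\ref{fact:zigzag} to the other blocks.
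\end{proof}

We combine this with the bipartite case of the Alon--Yuster conjecture.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:KSS}
For every bipartite graph $H$ there is a constant $c(H)$ such that, for all large $n$ divisible by $|H|$, every $n$-vertex graph of minimum degree at least $n/2+c(H)$ has a perfect $H$-tiling.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Take $N$ from Proposition~\ref{prop:bip} and put $c_k:=c(K_{N,N})+2N$. Let $q$ be the remainder of $n$ modulo $2N$, and note that $r\mid q$. As $n$ is large, $G$ contains an $N$-block by Lemma~\ref{lem:find}, applied with $\eps=1/3$, any $s$-set $X$, and $Y=V(G)\setminus X$. Tile the first $q$ vertices of its zigzag with copies of $\Pk$ and delete them. By Theorem~\ref{thm:KSS} the remaining graph, regarded as unordered, has a perfect $K_{N,N}$-tiling. Apply Proposition~\ref{prop:bip} to each tile.
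\end{proof}

\section{The characterization of tileable edge-ordered graphs}\label{sec:character}

\subsection{The characterization theorem}

We describe the orderings of~\cite[Definitions 2.2 and 2.7]{APTX} by giving each edge a \emph{key} and comparing keys lexicographically. The second column of the following table defines the four \emph{canonical orderings} of the complete graph on $v_1,\dots,v_n$.
\[
\begin{array}{l|c|c}
 & \text{key of $v_iv_j$, where $i<j$} & \text{middle key of $xv_i$}\\ \hline
\text{min} & (i,j) & (i,-\infty)\\
\text{inverse min} & (i,-j) & (i,+\infty)\\
\text{max} & (j,i) & (i,+\infty)\\
\text{inverse max} & (j,-i) & (i,-\infty)
\end{array}
\]

\begin{definition}[$\star$-canonical orderings]
An edge-ordering of the complete graph on $x,v_1,\dots,v_n$ is \emph{$\star$-canonical}, with \emph{special vertex} $x$, if it is canonical on $v_1,\dots,v_n$ and one of the following holds.
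\begin{itemize}
\item \emph{Larger}: the sequence $xv_1,\dots,xv_n$ is increasing or decreasing, and lies above all other edges.
\item \emph{Smaller}: this sequence is increasing or decreasing, and lies below all other edges.
\item \emph{Middle}: the edges $xv_i$ are placed according to the third column of the table.
\end{itemize}
\end{definition}

This gives $4\cdot5=20$ types. Three properties follow directly from the definition. First, deleting vertices other than $x$ preserves the type. Second, every canonical ordering is $\star$-canonical, with its first or last vertex as the special vertex. Third, reversing both the edge order and the order of the $v_i$ permutes the twenty types: it swaps min with max, inverse min with inverse max, and larger with smaller.

\begin{theorem}[{\cite[Theorem 2.6]{APTX}}]\label{thm:character}
Let $F$ be an edge-ordered graph with $f\geq2$ vertices. Then $F$ is tileable precisely when every $\star$-canonical ordering of $K_f$ contains a copy of $F$.
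\end{theorem}

As in~\cite{APTX}, we use Ramsey's theorem and the following consequence of it due to Leeb; see~\cite[Section 2.1]{GMNPTV}.

\begin{proposition}[Leeb]\label{prop:leeb}
For each $m\in\mathbb N$ there is an $M\in\mathbb N$ such that every edge-ordering of $K_M$ contains a canonically ordered $K_m$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:character}}

The simplification lies in the proof of the next lemma. We make triples of indices homogeneous and keep two spare vertices at each end.

\begin{lemma}\label{lem:star}
Let $f\geq2$, and let $K$ be a sufficiently large edge-ordered complete graph with a vertex $x$ such that $K-x$ is canonically ordered. Then $x$ lies in a $\star$-canonically ordered $K_f\subseteq K$, not necessarily as its special vertex.
\end{lemma}

\begin{proof}
By reversal we may assume that $K-x$ has the min or the inverse min ordering. Apply Ramsey's theorem to pairs and then to triples of vertices of $K-x$. This gives $f+3$ vertices, renamed $v_{-1},v_0,\dots,v_{f+1}$ in their canonical order, such that the outcome of comparing $xv_i$ with $xv_j$, or with $v_jv_l$, depends only on the relative order of the indices (equalities included). In particular, the sequence $(xv_i)$ is monotone. We show that $S:=\{x,v_1,\dots,v_{f-1}\}$ spans the required $K_f$. When writing $v_jv_l$ we always assume $j<l$.

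\smallskip\noindent
\textit{Case 1: $xv_i>v_jv_l$ for some $i,j,l$ with $i<j$.}
Then for all $i\in[f-1]$ we have $xv_i>v_fv_{f+1}$, and $v_fv_{f+1}$ is larger than every edge inside $S\setminus\{x\}$. So $S$ has a larger ordering.

\smallskip\noindent
\textit{Case 2: $xv_i<v_jv_l$ for some $i,j,l$ with $i>j$.}
For each $i\in[f-1]$ the same relative order of indices is realized by $j=-1$ and some $l\in\{0,i,f\}$. Hence $xv_i<v_{-1}v_l$, and $v_{-1}v_l$ is smaller than every edge inside $S\setminus\{x\}$. So $S$ has a smaller ordering.

\smallskip\noindent
\textit{Case 3: $xv_i<v_jv_l$ whenever $i<j$, and $xv_i>v_jv_l$ whenever $i>j$.}
Since $xv_{-1}<v_0v_1<xv_1$, the sequence $(xv_i)$ is increasing. The only remaining comparisons are those with $i=j$, and they all have the same outcome. Thus either every $xv_i$ is placed according to the key $(i,-\infty)$, or every $xv_i$ is placed according to the key $(i,+\infty)$. One of these choices is the middle ordering. The other makes $S$ canonically ordered, of the same type as $K-x$, with $x$ as its last vertex.
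\end{proof}

The remaining argument is that of~\cite{APTX}, which follows Caro~\cite{Caro}.

\begin{proof}[Proof of Theorem~\ref{thm:character}]
Suppose every edge-ordering of $K_n$ has a perfect $F$-tiling, and give $K_n$ a $\star$-canonical ordering of any type. The tile covering the special vertex spans a $K_f$ of the same type, which therefore contains $F$.

Conversely, suppose every $\star$-canonical $K_f$ contains $F$. Choose $m\equiv-1\pmod f$ so large that Lemma~\ref{lem:star} applies to $K_{m+1}$, and take $M$ from Proposition~\ref{prop:leeb}. From any edge-ordering of $K_{M(m+1)}$ we can greedily remove $M$ disjoint canonical copies of $K_m$. Assign one of the $M$ leftover vertices to each of them. By Lemma~\ref{lem:star}, a leftover vertex forms a copy of $F$ with some $f-1$ vertices of its clique. The rest of that clique splits into canonical copies of $K_f$, and each of these contains $F$.
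\end{proof}

\section{Concluding remarks}\label{sec:conc}

The constants in Section~\ref{sec:main} are explicit. They give $n_0\leq 2^{2^{O(t\log t)}}$ with $t=O(k^2/\eta)$, and both exponentials come from Lemma~\ref{lem:find}.

\begin{question}
Does Theorem~\ref{thm:main} hold with $n_0$ polynomial in $k$ and $1/\eta$?
\end{question}

Theorems~\ref{thm:main} and~\ref{thm:constant} locate the threshold for a perfect $\Pk$-tiling up to an additive constant. Our value of $c_k$ is presumably far from optimal.

\begin{question}
For fixed $k$ and large $n$ divisible by $k+1$, what is the exact minimum degree that forces a perfect $\Pk$-tiling in an $n$-vertex edge-ordered graph?
\end{question}

\begin{thebibliography}{99}

\bibitem{APTX} I. Araujo, S. Piga, A. Treglown and Z. Xiang, Tiling edge-ordered graphs with monotone paths and other structures, arXiv:2305.07294.

\bibitem{BKPSTW} M. Buci\'c, M. Kwan, A. Pokrovskiy, B. Sudakov, T. Tran and A. Z. Wagner, Nearly-linear monotone paths in edge-ordered graphs, \emph{Israel J. Math.} 238 (2020), 663--685.

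\bibitem{BST} M. Buci\'c, B. Sudakov and T. Tran, Erd\H{o}s--Szekeres theorem for multidimensional arrays, arXiv:1910.13318.

\bibitem{Caro} Y. Caro, Decomposition of large combinatorial structures, \emph{Arch. Math.} 52 (1989), 289--297.

\bibitem{CK} V. Chv\'atal and J. Koml\'os, Some combinatorial theorems on monotonicity, \emph{Canad. Math. Bull.} 14 (1971), 151--157.

\bibitem{FG} P. C. Fishburn and R. L. Graham, Lexicographic Ramsey numbers, \emph{J. Combin. Theory Ser. A} 62 (1993), 280--298.

\bibitem{GMNPTV} D. Gerbner, A. Methuku, D. T. Nagy, D. P\'alv\"olgyi, G. Tardos and M. Vizer, Tur\'an problems for edge-ordered graphs, \emph{J. Combin. Theory Ser. B} 160 (2023), 66--113.

\bibitem{Komlos} J. Koml\'os, Tiling Tur\'an theorems, \emph{Combinatorica} 20 (2000), 203--218.

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Alon--Yuster conjecture, \emph{Discrete Math.} 235 (2001), 255--269.

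\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Lang} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.

\bibitem{LS} R. Lang and N. Sanhueza-Matamala, Blowing up Dirac's theorem, arXiv:2412.19912.

\bibitem{LSS} I. Levitt, G. N. S\'ark\"ozy and E. Szemer\'edi, How to avoid using the Regularity Lemma: P\'osa's conjecture revisited, \emph{Discrete Math.} 310 (2010), 630--641.

\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{Rodl} V. R\"odl, Master's thesis, Charles University, 1973.

\bibitem{SZ} A. Shokoufandeh and Y. Zhao, Proof of a tiling conjecture of Koml\'os, \emph{Random Structures Algorithms} 23 (2003), 180--205.

\end{thebibliography}

\end{document}
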